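\documentclass[11pt]{article}

\usepackage[top=3.5cm,bottom=3.5cm,left=3.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\D}{{\rm d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\begin{document}

\title{A Short Proof of the Unitarization Theorem for\\ the Radon Transform between Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
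\maketitle

\begin{abstract}
Alberti, Bartolucci, De Mari and De Vito showed that the Radon transform between two homogeneous spaces, followed by a suitable positive operator $\cI$, extends to an isometry intertwining the quasi-regular representations. We give a short proof in which $\cI$ is defined as the modulus of the inverse of the Radon transform, so that the isometry property holds by construction. The proof uses the spectral theorem once and needs neither the polar decomposition nor the theorem of Duflo and Moore. We also prove that $\cI$ is unique. Two examples show that the transform must be assumed nonzero, and that uniqueness can fail without a normalization when the target representation is reducible.
\end{abstract}

\section{Introduction}

In Helgason's theory \cite{helgason}, a Radon transform $\cR$ is attached to two homogeneous spaces $X$ and $\Xi$ of a group $G$. Each point of $\Xi$ labels a subset of $X$, and $\cR f$ records the integrals of $f$ over these subsets. For hyperplanes in $\R^d$, the transform becomes an $L^2$ isometry after composition with a fractional derivative \cite[Chapter~I, Theorem~4.1]{helgason}.

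Alberti, Bartolucci, De Mari and De Vito \cite[Theorem~5]{abdd} found a general form of this fact for the groups $G=\R^d\rtimes K$. If the quasi-regular representations $\pi$ on $L^2(X)$ and $\hat\pi$ on $L^2(\Xi)$ are irreducible, there is a unique positive semi-invariant operator $\cI$ such that $\cI\cR$ extends to a unitary intertwining operator $\cQ$. The journal version \cite{siam} treats locally compact groups; see also \cite{chapter}, and \cite{bdm} for an account of later work.

The argument in \cite{abdd}, which is the only one we know for the general theorem, builds $\cQ$ first. It takes the polar decomposition $\Rb=\cQ|\Rb|$ of the closure of $\cR$, and obtains the covariance of the two factors from a theorem of Duflo and Moore \cite[Theorem~1]{dumo}. It then forms $W=\cQ|\Rb|\cQ^*$ and determines its domain, kernel and covariance. Finally it defines $\cI$ as the Moore--Penrose inverse of $W$, proves that $\cI$ is semi-invariant, and checks that $\cI\Rb$ agrees with $\cQ$.

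Here we build $\cI$ first. The required identity $\|\cI\Rb f\|=\|f\|$ says that $\|\cI F\|=\|\Rb^{-1}F\|$ on the range of $\Rb$. We therefore put
\begin{equation}\label{eq:idea}
\cI=\bigl|\Rb^{-1}\bigr|.
\end{equation}
Then $\cI\Rb$ is isometric by construction, and it intertwines $\pi$ and $\hat\pi$ because the weights of its two factors cancel. There is no partial isometry to construct, no operator to transport from $X$ to $\Xi$, and no factorization to verify. The result is Theorem~\ref{thm:main}. It includes uniqueness, which is stated in \cite{abdd} but not addressed in the proof given there.

The ingredients are known, and the simplification comes from \eqref{eq:idea}. Both lemmas that we need are proved in full. The change of variables in Lemma~\ref{lem:radon} is the one in \cite{abdd}. Lemma~\ref{lem:modulus} concerns the classical modulus of a closed operator, whose covariance was observed in \cite{dumo}. We obtain it from the spectral theorem by a block matrix device known as Nelson's trick; see \cite[Chapter~5]{thaller} and \cite[Appendix~A]{egnt}.

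\medskip
We end the introduction with the hypotheses. The data are:
\begin{itemize}
\item a locally compact second countable group $G$;
\item a transitive $G$-space $X$, with action $g[x]$, origin $x_0$, and a relatively invariant measure $\D x$ with character $\alpha$;
\item a transitive $G$-space $\Xi$, with action $g.\xi$, origin $\xi_0$, and stabilizer $H$ of $\xi_0$.
\end{itemize}
The case treated in \cite{abdd} is $G=\R^d\rtimes K$ with $K$ closed in ${\rm GL}(d,\R)$, $X=\R^d$ and $\alpha(b,k)=|\det k|$. The conditions, numbered as in that paper, are:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Xi$ has a relatively invariant measure $\D\xi$, with character $\beta$;
\item\label{A2} the orbit $\hat\xi_0=H[x_0]$ has a relatively $H$-invariant measure $m_0$, with character $\gamma$;
\item\label{A3} for some Borel section $\sigma\colon\Xi\to G$ and some positive character $\iota$ of $G$,
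\[
\gamma\bigl(\sigma(\xi)^{-1}g\,\sigma(g^{-1}.\xi)\bigr)=\iota(g),\qquad g\in G,\ \xi\in\Xi;
\]
\item\label{A4} $(X,\Xi)$ is a dual pair, that is, $\xi$ is determined by the set $\hat\xi=\sigma(\xi)[\hat\xi_0]$, and $x$ by the set $\check x=\{\xi:x\in\hat\xi\}$;
\item\label{A5} $\pi$ is irreducible and square-integrable;
\item\label{A6} $\hat\pi$ is irreducible;
\item\label{A7} for $f$ in a nonzero $\pi$-invariant subspace $\cA$ of $L^2(X)$, the integral \eqref{eq:radon} below converges absolutely for almost every $\xi$, and it defines a closable operator $\cR\colon\cA\to L^2(\Xi)$.
\end{enumerate}

Two points in the statement of \cite[Theorem~5]{abdd} have to be made precise. First, the conclusion is impossible if $\cR=0$. The condition $\cR\ne0$ is used tacitly there, since the Duflo--Moore theorem concerns nonzero operators. We state it explicitly, because it does not follow from \ref{A1}--\ref{A7} (Section~\ref{sec:zero}). Second, uniqueness holds as stated under \ref{A6}. Without \ref{A6} it can fail (Section~\ref{sec:circles}), and it is restored by requiring $\cI$ to vanish on the orthogonal complement of the range of $\cR$.

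\section{Preliminaries}

\subsection{Notation}

A measure $\nu$ on a $G$-space is relatively invariant with character $\alpha\colon G\to(0,+\infty)$ if $\int f(g^{-1}[x])\,\D\nu(x)=\alpha(g)\int f\,\D\nu$ for all integrable $f$. A section satisfies $\sigma(\xi).\xi_0=\xi$ and $\sigma(\xi_0)=e$. The Fourier transform is $\cF f(\omega)=\int f(x)e^{-2\pi i\omega\cdot x}\,\D x$.

Equalities between operators include equality of domains. Let $\pi_1,\pi_2$ be unitary representations of $G$ on $\cH_1,\cH_2$. As in \cite{dumo}, an operator $B$ from $\cH_1$ to $\cH_2$ is \emph{semi-invariant with weight} $\zeta$ if it is closed, densely defined, and
\begin{equation}\label{eq:semi}
\pi_2(g)B\pi_1(g)^{-1}=\zeta(g)B,\qquad g\in G.
\end{equation}
All our weights are positive characters.

Apart from Schur's lemma for bounded operators, we use two textbook facts \cite[Sections~VIII.1 and VIII.3]{rs}. The first is that if $B$ is closed and densely defined, then so is $B^*$, and $B^{**}=B$. The second is the spectral theorem, applied to the function $t\mapsto|t|$. It assigns to a self-adjoint operator $D$ a positive self-adjoint operator $|D|$ with the same domain, such that $\||D|v\|=\|Dv\|$ and, for $U$ unitary and $c\in\R\setminus\{0\}$,
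\begin{equation}\label{eq:abs}
UDU^{-1}=cD\quad\Longrightarrow\quad U|D|U^{-1}=|cD|=|c|\,|D|.
\end{equation}

\subsection{The representations and the Radon transform}

The quasi-regular representations on $L^2(X)=L^2(X,\D x)$ and $L^2(\Xi)=L^2(\Xi,\D\xi)$ are
\[
\pi(g)f(x)=\alpha(g)^{-1/2}f(g^{-1}[x]),\qquad
\hat\pi(g)F(\xi)=\beta(g)^{-1/2}F(g^{-1}.\xi).
\]
The Radon transform of $f\in\cA$ is
\begin{equation}\label{eq:radon}
\cR f(\xi)=\int_{\hat\xi_0}f(\sigma(\xi)[x])\,\D m_0(x).
\end{equation}
We write $\Rb$ for the closure of $\cR$ and $\cM$ for the closure of $\im\Rb$ in $L^2(\Xi)$, and we set
\[
\chi=\alpha^{1/2}\beta^{-1/2}\iota^{-1}.
\]
Since $\iota(g)=\gamma(g\sigma(g^{-1}.\xi_0))$, this is the character $\chi$ of \cite{abdd}.

\section{The Unitarization Theorem}\label{sec:main}

In this section we assume \ref{A1}--\ref{A3} and \ref{A7}, that $\pi$ is irreducible, and that $\cR\neq0$.

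\begin{lem}\label{lem:radon}
The operator $\Rb$ is injective and semi-invariant with weight $\chi$.
\end{lem}

\begin{proof}
The subspace $\cA$ is nonzero and invariant, hence dense. Given $g$ and $\xi$, the element $h=\sigma(\xi)^{-1}g\sigma(g^{-1}.\xi)$ fixes $\xi_0$, and $g^{-1}\sigma(\xi)=\sigma(g^{-1}.\xi)h^{-1}$. By \ref{A2} and \ref{A3}, for $f\in\cA$ and almost every $\xi$,
\[
\cR\pi(g)f(\xi)=\alpha(g)^{-1/2}\gamma(h)\,\cR f(g^{-1}.\xi)=\chi(g)^{-1}\hat\pi(g)\cR f(\xi).
\]
So the homeomorphism $(f,F)\mapsto(\pi(g)f,\chi(g)^{-1}\hat\pi(g)F)$ maps the graph of $\cR$ onto itself, and likewise its closure. This is \eqref{eq:semi} for $\Rb$. The kernel of $\Rb$ is then a closed invariant subspace, proper because $\cR\ne0$, and hence zero.
\end{proof}

\begin{lem}\label{lem:modulus}
Let $B$ be semi-invariant with weight $\zeta$ from $\cH_1$ to $\cH_2$. There is a positive self-adjoint operator $|B|$ in $\cH_1$, semi-invariant with weight $\zeta$, such that $\dom|B|=\dom B$ and $\||B|u\|=\|Bu\|$ on this domain.
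\end{lem}

\begin{proof}
In $\cH_1\oplus\cH_2$ consider
\[
D=\begin{pmatrix}0&B^*\\ B&0\end{pmatrix},\qquad \dom D=\dom B\oplus\dom B^*.
\]
Its adjoint is the same matrix with $B^{**}$ in place of $B$, so $D$ is self-adjoint.

Apply \eqref{eq:abs} with $U=1\oplus(-1)$ and $c=-1$. It shows that $|D|$ commutes with the projection $(1+U)/2$ onto $\cH_1$. Hence $|D|$ restricts to a positive self-adjoint operator $|B|$ in $\cH_1$ with domain $\dom B$, and $\||B|u\|=\|D(u,0)\|=\|Bu\|$.

By \eqref{eq:semi} and its adjoint, \eqref{eq:abs} also applies with $U=\pi_1(g)\oplus\pi_2(g)$ and $c=\zeta(g)$. Restricting to $\cH_1$, we see that $|B|$ has weight $\zeta$.
\end{proof}

\begin{teo}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a positive self-adjoint operator $\cI$ in $L^2(\Xi)$, semi-invariant with weight $\chi^{-1}$, such that $\dom\cI\supseteq\im\Rb$ and $\cI\Rb$ extends to an isometry $\cQ\colon L^2(X)\to L^2(\Xi)$ with
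\[
\hat\pi(g)\cQ\pi(g)^{-1}=\cQ,\qquad g\in G.
\]
\item Exactly one such $\cI$ vanishes on $\cM^\perp$, and for this one $\im\cQ=\cM$.
\item If $\hat\pi$ is irreducible, then the operator $\cI$ in (i) is unique, $\cQ$ is unitary, and $\pi$ is equivalent to $\hat\pi$.
\end{enumerate}
\end{teo}

\begin{proof}
(i) Let $B$ be the inverse of $\Rb$, extended by zero on $\cM^\perp$:
\[
B(\Rb f+F)=f,\qquad f\in\dom\Rb,\ F\in\cM^\perp.
\]
Its domain $\im\Rb\oplus\cM^\perp$ is dense. Its graph is the orthogonal sum of the flipped graph of $\Rb$ and $\cM^\perp\times\{0\}$, so it is closed. By Lemma~\ref{lem:radon}, $\hat\pi(g)\Rb f=\chi(g)\Rb\pi(g)f$. Thus $\im\Rb$ and $\cM^\perp$ are invariant and $B\hat\pi(g)=\chi(g)\pi(g)B$, which means that $B$ has weight $\chi^{-1}$.

Put $\cI=|B|$. By Lemma~\ref{lem:modulus}, $\cI$ is positive, self-adjoint and of weight $\chi^{-1}$, and for $f\in\dom\Rb$
\[
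\|\cI\Rb f\|=\|B\Rb f\|=\|f\|,\qquad
\hat\pi(g)\,\cI\Rb\,\pi(g)^{-1}f=\chi(g)^{-1}\chi(g)\,\cI\Rb f=\cI\Rb f.
\]
Extending $\cI\Rb$ by continuity gives $\cQ$.

(ii) The operator just constructed has $\ker\cI=\ker B=\cM^\perp$. Hence $\im\cI\Rb=\im\cI$, and taking closures gives $\im\cQ=(\ker\cI)^\perp=\cM$.

Let $\cI',\cQ'$ be as in (i), with $\cI'$ vanishing on $\cM^\perp$. Then $\im\cQ'\subseteq(\ker\cI')^\perp\subseteq\cM$, so $\cQ'=\cQ\cQ^*\cQ'$. By Schur's lemma $\cQ^*\cQ'$ is a scalar $c$. Thus $\cQ'=c\cQ$ with $|c|=1$, and $\cI'=c\,\cI$ on $\im\Rb\oplus\cM^\perp=\dom\cI$. Both operators are positive and $\cI\ne0$, so $c=1$. Now $\cI\subseteq\cI'$, and taking adjoints gives $\cI'\subseteq\cI$.

(iii) The subspace $\cM$ is closed, invariant and nonzero, so it equals $L^2(\Xi)$. Apply (ii).
\end{proof}

\begin{oss}
The proof of (i) uses the irreducibility of $\pi$ only to know that $\cA$ is dense and $\Rb$ is injective. So for arbitrary $\pi$ and dense $\cA$, statement (i) holds if and only if $\Rb$ is injective.
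\end{oss}

\begin{oss}
In the later formulation \cite{siam,chapter}, closability is replaced by the condition $\dom\cR^*\ne\{0\}$. This case is covered too. The covariance of $\cR$ on $\cA$ makes $\dom\cR^*$ invariant, hence dense under \ref{A6}, and then $\cR$ is closable.
\end{oss}

\section{Inversion of the Radon transform}

For completeness we recall how the inversion formula \cite[Theorem~6]{abdd} follows; the deduction is the one given there. We keep the hypotheses of Section~\ref{sec:main} and fix a left Haar measure $\mu$ on $G$. A vector $\psi\in L^2(X)$ is \emph{admissible} if $f\mapsto\scal{f}{\pi(\cdot)\psi}$ is an isometry into $L^2(G,\mu)$. Such vectors exist when $\pi$ is square-integrable.

\begin{teo}
Suppose that $\psi$ is admissible and $\cQ\psi\in\dom\cI$. With $\Psi=\cI\cQ\psi$, every $f\in\dom\Rb$ satisfies
\[
\|f\|^2=\int_G\chi(g)^2|\scal{\Rb f}{\hat\pi(g)\Psi}|^2\,\D\mu(g)
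\]
and, in the weak sense,
\[
f=\int_G\chi(g)\scal{\Rb f}{\hat\pi(g)\Psi}\,\pi(g)\psi\,\D\mu(g).
\]
When $\psi\in\dom\Rb$, one has $\Psi=\cI^2\Rb\psi$.
\end{teo}

\begin{proof}
By Theorem~\ref{thm:main},
\[
\scal{f}{\pi(g)\psi}=\scal{\cI\Rb f}{\hat\pi(g)\cQ\psi}=\scal{\Rb f}{\cI\hat\pi(g)\cQ\psi}=\chi(g)\scal{\Rb f}{\hat\pi(g)\Psi}.
\]
The two formulae are now the definition of admissibility and its polarization. The last claim holds because $\cQ=\cI\Rb$ on $\dom\Rb$.
\end{proof}

\section{Examples}

These two examples justify the two clarifications made in the introduction. The proofs above do not depend on them.

\subsection{A dual pair with vanishing Radon transform}\label{sec:zero}

We show that \ref{A1}--\ref{A7} can all hold, for a group $\R^4\rtimes K$, while $\cR=0$.

\subsubsection{Groups and spaces}

Identify $X=\R^4$ with the real $2\times2$ matrices, with the entrywise scalar product. Let $K$ be the closed group of linear maps $k$ whose inverse transposes are
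\[
{}^tk^{-1}\omega=\begin{pmatrix}a&0\\p&q\end{pmatrix}\omega\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad a,q\ne0,\quad p,s\in\R,
\]
and let $G=\R^4\rtimes K$. The points $(v,t)$ of $\Xi=\R^2\times\R$ label the hyperplanes
\[
\{x:x\cdot n(v)=t\},\qquad n(v)=\begin{pmatrix}1&v_2\\v_1&v_1v_2\end{pmatrix}.
\]
We have ${}^tk^{-1}n(v)=a\,n(v')$ with $v'=((p+qv_1)/a,\,v_2+s)$. So $G$ permutes these hyperplanes, by the transitive action
\[
(b,k).(v,t)=\bigl(v',\,t/a+b\cdot n(v')\bigr).
\]
Lebesgue measure on $\Xi$ satisfies \ref{A1} with $\beta=|q|a^{-2}$.

The stabilizer of $\xi_0=(0,0)$ is given by $p=s=b_{11}=0$, so $\hat\xi_0=\{x:x_{11}=0\}$. Lebesgue measure on $\hat\xi_0$ satisfies \ref{A2} with $\gamma=|a|^{-1}q^{-2}$. Let $\sigma(v,t)$ have parameters $b=t\,n(0)$, $a=q=1$ and $(p,s)=v$. The formula for $\gamma$ defines a character of $G$ that equals $1$ on $\sigma(\Xi)$, which gives \ref{A3}.

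Distinct labels give distinct hyperplanes. The set $\check x$ is the graph of the polynomial $v\mapsto x\cdot n(v)$, whose coefficients are the entries of $x$. This gives \ref{A4}.

\subsubsection{The representations}

By \cite{bt}, the quasi-regular representation of $\R^d\rtimes K$ on $L^2(\R^d)$ is irreducible and square-integrable whenever the action $\omega\mapsto{}^tk^{-1}\omega$ has a free open orbit of full measure. By existence and uniqueness of the LU factorization,
\[
\cO=\{\omega:\omega_{11}\ne0,\ \det\omega\ne0\}
\]
is such an orbit. This gives \ref{A5}.

To check \ref{A6}, take the Fourier transform in $t$, with dual variable $\tau$. Translation by $b$ then acts as multiplication by $e^{-2\pi i\,b\cdot\tau n(v)}$. The map $(v,\tau)\mapsto\tau n(v)$ is injective on $\{\tau\ne0\}$, so these functions generate $L^\infty(\R^3)$ as a von Neumann algebra. A bounded operator commuting with $\hat\pi$ is therefore multiplication by a function. That function is invariant under the action $(v,\tau)\mapsto(v',a\tau)$ of $K$, which is transitive on $\{\tau\neq0\}$, so it is constant almost everywhere.

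\subsubsection{The Radon transform}

The space $\cA=\cF^{-1}C_c^\infty(\cO)$ is nonzero and $\pi$-invariant, and it consists of Schwartz functions. For $f\in\cA$, Fubini's theorem gives
\[
\int_\R\cR f(v,t)e^{-2\pi i\tau t}\,\D t=\cF f(\tau n(v))=0,
\]
because $\det n(v)=0$. Thus $\cR=0$ on $\cA$. The zero operator is closable, so \ref{A7} holds, but no product $\cI\Rb$ is isometric.

\subsection{The spherical means Radon transform}\label{sec:circles}

As in \cite[Section~5.2]{abdd}, let $G$ be the group of similitudes $x\mapsto b+aR_\phi x$ of the plane, where $a>0$ and $R_\phi$ is a rotation. Let $\Xi$ be the space of circles, with centre $c$, radius $r$ and measure $r^{-1/2}\D c\,\D r$, and let $\cR$ integrate over circles with respect to the angle. The hypotheses of Section~\ref{sec:main} hold, with $\chi=a^{-1/4}$. If a tilde denotes the Fourier transform in $c$ and $J_0$ is the Bessel function, then
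\begin{align*}
(\Rb f)^\sim(\tau,r)&=2\pi J_0(2\pi r|\tau|)\,\cF f(\tau),\\
(\hat\pi(b,\phi,a)F)^\sim(\tau,r)&=a^{3/4}e^{-2\pi ib\cdot\tau}\,\widetilde F(aR_{-\phi}\tau,r/a).
\end{align*}
The first identity holds on $\cA\subseteq L^1(\R^2)$ by Fubini's theorem, and it passes to $\dom\Rb$ along subsequences that converge almost everywhere.

Multiplication of $\widetilde F$ by any bounded function of $r|\tau|$ commutes with $\hat\pi$. So $\hat\pi$ is reducible, contrary to what is stated in \cite[Section~5.2]{abdd}. Now take any bounded Borel function $w\ge0$ with
\[
4\pi^2\int_0^\infty w(s)^2J_0(2\pi s)^2s^{-1/2}\,\D s=1,
\]
and let $\cI_w$ multiply $\widetilde F$ by $|\tau|^{1/4}w(r|\tau|)$, on the maximal domain. This operator is positive, self-adjoint and of weight $a^{1/4}=\chi^{-1}$. The substitution $s=r|\tau|$ shows that $\Rb f\in\dom\cI_w$ and $\|\cI_w\Rb f\|=\|f\|$ for all $f\in\dom\Rb$. Hence infinitely many operators satisfy part~(i) of Theorem~\ref{thm:main}, and the normalization in part~(ii) cannot be dropped.

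\end{document}
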